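# Saturated Ferromagnetism of Two $t$–$J$ Chains with Strong Interchain Single-Electron Hopping

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ground state of two $t$–$J$ chains coupled by a large but finite hopping $t_\perp$ is determined rigorously, by comparing each spin singlet with a cut in a free-fermion chain. At every hole doping $0<\delta<1/2$ it is a fully polarized metal if $t_\parallel/t_\perp+J/(t_\parallel\delta^3)\le c(1-2\delta)^3$, where $c$ is an absolute constant. For $\delta\ge1/4$ and $t_\perp\ge2t_\parallel$ this condition is also necessary, up to the constant. Near quarter filling the bulk phase boundary is asymptotically $(J+t_\parallel^2/t_\perp)\ln2=\frac{2\pi^2}{3}t_\parallel(1-2\delta)^3$. The ferromagnetism persists in the Hubbard ladder at finite $U$, and the interchain correlation functions are obtained exactly.

---

The effect of single-electron hopping between strongly correlated chains has been debated since Anderson proposed that spin-charge separation confines electrons to their chains [1]. The weak-coupling renormalization group gives a detailed phase diagram [2], but it does not control the limit of no double occupancy. Zhang, Feng, and Yu [3] treated that limit for two $t$–$J$ chains by a mean-field decoupling followed by bosonization. They found no confinement, holes in a single band, and power-law interchain correlations with exponents independent of $t_\perp$. However, the decoupling is uncontrolled, and later density-matrix renormalization group studies found a saturated ferromagnet at vanishing exchange [4–6]. Nagaoka's theorem [7] explains this state only for one hole. The closest rigorous result is due to Kohno [5]. For $J=0$, in the limit $t_\perp/t_\parallel\to\infty$ at fixed length, he proved full polarization between quarter and half filling. His Perron–Frobenius argument, like Kubo's for double exchange [8], gives no estimate uniform in the length, and the antiferromagnetic terms present at finite $t_\perp$ or $J$ violate its sign condition. The rigorous ferromagnetic metals of Refs. [9,10] also require some parameter to be infinite.

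In this paper we prove ferromagnetism at finite $t_\perp$ and $J$, uniformly in the length, over the whole of Kohno's density range. We also locate the phase boundary near quarter filling with its exact coefficient. The main step writes the low-energy Hamiltonian as a convex combination of three operators, in two of which a singlet cuts the system exactly. The cost of a cut is then a free-fermion problem.

The model has $L$ rungs, open ends, and $J\ge0$:

$$
\begin{aligned}
H={}&-t_\parallel\sum_{\nu,i,\sigma}(C^\dagger_{\nu,i,\sigma}C_{\nu,i+1,\sigma}+h.c.)-t_\perp\sum_{i,\sigma}(C^\dagger_{1,i,\sigma}C_{2,i,\sigma}+h.c.)\\
&+2J\sum_{\nu,i}\left(\vec S_{\nu,i}\cdot\vec S_{\nu,i+1}-\tfrac14 n_{\nu,i}n_{\nu,i+1}\right).
\end{aligned}\tag{1}
$$

Here $\nu=1,2$ labels the chains, and double occupancy is forbidden. We keep the standard density term in the exchange. Ref. [3] omits it, so the two Hamiltonians coincide at $J=0$.

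There are $M=2L\delta$ holes and $N=2L-M$ electrons, with $0<\delta<1/2$. Fully polarized electrons are free. For $t_\perp\ge2t_\parallel$ their lowest state, the polarized Fermi sea, has energy

$$E_F=-t_\perp M-2t_\parallel\sum_{k=1}^{M}\cos\frac{\pi k}{L+1}.$$

Let $E_0$ be the true ground-state energy. The letters $c,C$ denote positive absolute constants, whose values may change from line to line. We prove three statements.

**(A)** *Let $\delta$ lie in a closed subinterval of $(0,1/2)$, and let $L$ exceed a bound depending only on that interval. If*

$$\frac{t_\parallel}{t_\perp}+\frac{J}{t_\parallel\delta^3}\le c\,(1-2\delta)^3,\tag{2}$$

*then the ground state is the polarized Fermi sea, unique apart from its $(N+1)$-fold spin degeneracy. The same holds for the Hubbard ladder with repulsion $U$, if $J$ in (2) is replaced by $t_\perp^2/U$.*

**(B)** *Let $t_\perp\ge2t_\parallel$. Suppose that $J\ge Ct_\parallel\delta^3(1-2\delta)^3$, or that $\delta\ge1/4$ and $t_\parallel/t_\perp\ge C(1-2\delta)^3$. Then $\limsup_{L\to\infty}(E_0-E_F)/L<0$.*

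**(C)** *Let $t_\perp\ge2t_\parallel$, and put*

$$g=\frac{J+t_\parallel^2/t_\perp}{t_\parallel(1-2\delta)^3},\qquad g_c=\frac{2\pi^2}{3\ln2}.\tag{3}$$

*For any $g_-<g_c<g_+$ the following holds at every fixed $\delta$ close enough to $1/2$. If $g\le g_-$, then $E_F-E_0$ stays bounded as $L\to\infty$. If $g\ge g_+$, then $\limsup_{L\to\infty}(E_0-E_F)/L<0$.*

The two alternatives in (C) distinguish saturated from unsaturated magnetization. If $E_F-E_0$ is bounded, then a field $h>0$ leaves only $O(1/h)$ reversed spins, so the spontaneous magnetization is saturated. Conversely, $k$ reversed spins lower the energy below $E_F$ by at most $C(t_\parallel+t_\perp+J)k$. Indeed, the exchange and the down-spin hopping are of that size, and what remains describes free up spins on a lattice with $k$ sites removed. An extensive $E_F-E_0$ therefore forces a finite fraction of reversed spins.

We set $t_\parallel=1$ and begin with a single chain of $\ell$ sites carrying free spinless fermions. Each end has a potential $-\lambda$, with $0\le\lambda<1$; for $\ell=1$ the potential is $-2\lambda$. Fix $0<\kappa\le\pi/2$. Let $\Omega_\lambda(\ell)$ be the minimum of the energy plus $2\cos\kappa$ times the particle number, and define

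$$p=\int_0^\kappa\frac{2\theta}{\pi}\sin\theta\,d\theta=\frac2\pi(\sin\kappa-\kappa\cos\kappa),$$

$$s_\lambda(\ell)=\Omega_\lambda(\ell)+p\ell,\qquad s_\infty=\int_0^\kappa\Big(1-\frac{2\theta}\pi\Big)\sin\theta\,d\theta .$$

Thus $p$ is the pressure, with $c\kappa^3\le p\le\kappa^3/4$, and $s_\lambda$ is a boundary energy.

The eigenfunctions are $\sin(\theta x+\phi)$, where $\phi(\theta)=\arctan[\lambda\sin\theta/(1-\lambda\cos\theta)]$. Note that $0\le\phi\le\xi\theta$, with $\xi=\lambda/(1-\lambda)$. The $\ell$ eigenvalues $-2\cos\theta_k$ are given by $(\ell+1)\theta_k+2\phi(\theta_k)=\pi k$. Counting the levels below each $\theta$, with $\bar\ell=\ell+1+2\xi$, gives

$$\Omega_\lambda(\ell)\ge-\int_0^\kappa\lfloor\bar\ell\theta/\pi\rfloor\,2\sin\theta\,d\theta ,\tag{4}$$

with equality for $\lambda=0$. In particular, $s_\lambda(\ell)=p\ell$ if $\bar\ell\kappa\le\pi$, and $s_{1/2}(\ell)\ge-3p$ for all $\ell$.

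Write $\lfloor y\rfloor=y-\frac12-P'(y)$, where $P=\{y\}(\{y\}-1)/2\in[-\frac18,0]$, and integrate the last term by parts. The boundary term and the remaining integral have opposite signs, and each is at most $\pi\sin\kappa/(4\bar\ell)$ in size. Hence

$$s_\lambda(\ell)\ge s_\infty-2\xi p-\frac{\pi\sin\kappa}{4\bar\ell},\qquad|s_0(\ell)-s_\infty|\le\frac{\pi\sin\kappa}{4(\ell+1)}.\tag{5}$$

It follows that $s_0(\ell)\ge c\kappa^3$ for every $\ell$. There are three cases.

- If $(\ell+1)\kappa\le\pi$, then $s_0=p\ell$.
- If $(\ell+1)\kappa>\pi$ and $\kappa\le\pi/3$, the inequality $\sin\theta\ge(\theta/\kappa)\sin\kappa$ gives $s_\infty\ge\frac5{18}\kappa\sin\kappa$. The error in (5) is at most $\frac14\kappa\sin\kappa$.
- If $(\ell+1)\kappa>\pi$ and $\kappa>\pi/3$, then $s_\infty\ge\frac56-\frac{\sqrt3}\pi>0.28$. Since $\ell\ge2$, the error is at most $\pi/12<0.27$.

The function $s_\lambda$ is concave in $\lambda$, so $s_\lambda\ge(1-2\lambda)s_0-6\lambda p$ for $\lambda\le1/2$. There are therefore absolute constants $c_1,\lambda_0>0$ such that $s_\lambda(\ell)\ge c_1\kappa^3$ and $2\xi p\le c_1\kappa^3/4$ whenever $\lambda\le\lambda_0$.

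Now cut a chain of length $L$ into $m\ge2$ pieces of lengths $\ell_1,\dots,\ell_m$. For $\lambda\le\lambda_0$, $\kappa\ge\kappa_0>0$ and $L\ge L_0(\kappa_0)$, we claim that

$$\sum_{r=1}^m\Omega_\lambda(\ell_r)-\Omega_0(L)\ge\tfrac12c_1\kappa^3(m-1).\tag{6}$$

The left side equals $\sum_rs_\lambda(\ell_r)-s_0(L)$. Put $\ell_0=2\pi/(c_1\kappa_0^3)$. If some piece has $\ell_r\ge\ell_0$, then (5) gives $s_\lambda(\ell_r)-s_0(L)\ge-c_1\kappa^3/2$, and each other piece contributes at least $c_1\kappa^3$. Otherwise $m\ge L/\ell_0$, and $s_0(L)\le1\le c_1\kappa^3m/2$ for large $L$. This proves (6).

We turn to the coupled chains. Order the sites rung by rung. As for a single chain [11], describe a basis state by its occupied sites and by the sequence of its $N$ spins in that order. Let $q_j$ be the singlet projector of spins $j$ and $j+1$ of the sequence. Multiply each basis state by $(-1)^i$ for every electron on rung $i$. A leg hop then has amplitude $+1$ if it passes no electron in the ordering. If it passes one, the amplitude is $-(1-2q_j)$, which exchanges the two spins involved.

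A rung has four charge states: two electrons ($d$), one bonding electron ($b$), one antibonding electron ($a$), or none ($e$). We call $a$ and $e$ *excited*, and write $N_*=\sum_rn^*_r$ for the number of excited rungs. The interchain hopping equals $-t_\perp M+2t_\perp N_*$.

Let $K_i$ and $W_i$ be the leg hopping and the exchange on the bond between rungs $i$ and $i+1$. Let $\Pi_i$ project onto states in which neither rung is excited. Write $q,q',q''$ for the successive $q_j$ of the electrons on these two rungs. Up to mirror images, the only matrix elements of $K_i\Pi_i$ are

$$\langle bd|K_i|db\rangle=-(1-q-q'),\quad\langle ad|K_i|db\rangle=q'-q,\quad\langle de|K_i|bb\rangle=q.\tag{7}$$

The first and last underlie Kohno's limiting Hamiltonians [5]. The operator $q+q'$ has eigenvalue $0$ on total spin $3/2$, and eigenvalues $1/2$ and $3/2$ on total spin $1/2$.

We eliminate the excited rungs by an operator inequality. Fix $0<\eta\le1/2$, and put $\Lambda=2(1-\eta)t_\perp$. The terms that excite rung $r$ are

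$$A_r^-=n_r^*K_{r-1}\Pi_{r-1},\qquad A_r^+=n_r^*K_r\Pi_r .$$

By (7), $A_r^\pm$ leaves rung $r\pm1$ in the state $d$. Let $n^d_r$ project onto that state, and put $A_r=A_r^-+A_r^+$. The Schwarz inequality gives

$$A_r+A_r^\dagger\ge-\Lambda n_r^*-A_r^\dagger A_r/\Lambda ,$$

$$A_r^\dagger A_r\le(1+n^d_{r+1})A_r^{-\dagger}A_r^-+(1+n^d_{r-1})A_r^{+\dagger}A_r^+ .$$

Since $\|K_i\|\le2$ and $\sum_i\Pi_i^\perp\le2N_*$, we also have $\sum_i\Pi_i^\perp K_i\Pi_i^\perp\ge-4N_*$. Since $-4J\le W_i\le0$, we have

$$W_i\ge(1+\eta)\Pi_iW_i\Pi_i-(8J/\eta)\Pi_i^\perp .$$

On a $bb$ bond the electrons share a leg with probability $1/2$, so $\Pi_iW_i\Pi_i=-Jq$ there. On the other bonds we use only that a Hermitian operator on three or four spins which annihilates the symmetric states is bounded by a multiple of the sum of their $q_j$. Adding these inequalities gives

$$H+t_\perp M\ge H_0-V+(2\eta t_\perp-4-16J/\eta)N_*.\tag{8}$$

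Here $H_0=\sum_i\Pi_iK_i\Pi_i$ and $V=\sum_iV_i$, with

$$
V_i=\begin{cases}
\big[(1+\eta)J+(2+n^d_{i-1}+n^d_{i+2})/\Lambda\big]\,q&\text{on }bb,\\
C(J+1/t_\perp)(q+q')&\text{on }db,\ bd,\\
CJ(q+q'+q'')&\text{on }dd,
\end{cases}\tag{9}
$$

and $V_i=0$ if either rung is excited. In both applications below, the coefficient of $N_*$ in (8) is at least $3$.

We regard the minority rungs as particles. If $\delta\le1/4$ these are the $b$ rungs, counted by $\mathcal N=M$. Otherwise they are the $d$ rungs, counted by $\mathcal N=L-M$. Let $n$ be the value of $\mathcal N$ at the given doping, and set

$$\kappa=\frac{\pi(n+\frac12)}{L+1},\qquad\text{so that}\qquad\pi\min(2\delta,1-2\delta)\le\kappa\le\frac\pi2 .$$

Keeping $\kappa$ fixed, we now allow all electron numbers and define

$$G=H+t_\perp M+2\mathcal N\cos\kappa,\qquad G_0=H_0-V+2\mathcal N\cos\kappa .$$

The polarized Fermi sea at the given doping has $G=\Omega_0(L)$.

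Suppose that $G_0\ge\Omega$ on all states without excited rungs. Then on the whole space

$$G\ge G_0+3N_*\ge\Omega+N_*.\tag{10}$$

To see this, note that $G_0$ conserves the positions and kinds of the excited rungs. In an eigenstate with $k$ of them, replace each by a $b$ rung, keeping the spin of an $a$ and adding an up spin for an $e$. The new hopping terms have zero expectation, the new terms $-V_i$ are nonpositive, and $\mathcal N$ changes by at most $k$. The original eigenvalue is therefore at least $\Omega-2k$, which gives (10).

It remains to bound $G_0$ in the absence of excited rungs. Put $n_j=1$ if electrons $j$ and $j+1$ share a rung, and $n_j=0$ otherwise. The $d$ rungs then become hard dimers on the spin sequence, with $n_jn_{j+1}=0$. Let $X_j$ move a dimer from $j$ to $j+1$ when this is allowed. By (7),

$$H_0=-\sum_j(X_j+X_j^\dagger)\,T_j,\qquad T_j=1-q_j-q_{j+1}.\tag{11}$$

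If every $T_j$ is replaced by $1$, this is a free-fermion chain of $L$ sites. If the $T_j$ are replaced by any Hermitian spin operators of norm at most $1$, the energy cannot fall below the free value. This is the usual Perron–Frobenius comparison, in which the spin vector of each charge configuration is replaced by its norm.

The proof of (A) rests on the identity

$$T_j=\tfrac15(1-q_j)+\tfrac15(1-q_{j+1})+\tfrac35\big[1-\tfrac43(q_j+q_{j+1})\big].\tag{12}$$

The square bracket has eigenvalues $1,\frac13,-1$. Exactly one of $j$ and $j+1$ is even. Hence

$$H_0=\tfrac15H_{\rm even}+\tfrac15H_{\rm odd}+\tfrac35H',\qquad H'+2\mathcal N\cos\kappa\ge\Omega_0(L).$$

The hopping matrices of $H_{\rm even}$ have the form $1-q_j$ with $j$ even, and those of $H_{\rm odd}$ have $j$ odd.

If electrons $j$ and $j+1$ lie on different rungs, say that $j$ *marks* the bond between those rungs. If they share a rung, say that $j$ marks the one or two bonds adjacent to it. Let $\beta_j$ count the $b$ rungs at the ends of the bonds marked by $j$. Taking $\eta=1/2$ in (9), we get

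$$V\le C\sum_jq_j\,(J+\beta_j/t_\perp)=V_{\rm even}+V_{\rm odd},\tag{13}$$

where the sum is split by the parity of $j$.

The even $q_j$ commute with each other and with $H_{\rm even}-5V_{\rm even}$. Fix their eigenvalues, and let $S$ be the set of even $j$ with $q_j=1$. A hop across a bond is deleted if a member of $S$ marks that bond, and otherwise has its free amplitude. The surviving hops do not move any electron belonging to a pair in $S$, so the marked bonds are conserved. The ladder therefore splits exactly into $m$ free-fermion chains.

Every member of $S$ marks a bond, and each bond is marked by at most two members. Thus $|S|\le2(m-1)$. Likewise, $\sum_{j\in S}\beta_j$ is at most twice the number of $b$ rungs at the ends of the pieces, each end being counted separately.

Let $S$ be nonempty. If $\delta\le1/4$, the $\beta_j$ terms are bounded by end potentials with $\lambda=C/t_\perp$, and the $J$ terms by $CJ(m-1)$. Condition (2) ensures that $\lambda\le\lambda_0$ and $CJ\le c_1\kappa^3/4$. If $\delta>1/4$, take $\lambda=0$ and bound all of $5V_{\rm even}$ by $C(J+1/t_\perp)(m-1)$. By (2), this is at most $c_1\kappa^3(m-1)/4$. In both cases (6) gives

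$$H_{\rm even}-5V_{\rm even}+2\mathcal N\cos\kappa-\Omega_0(L)\ge\tfrac14c_1\kappa^3(m-1)\ge\tfrac18c_1\kappa^3|S| .$$

For empty $S$ the left side is nonnegative. The odd terms are treated in the same way, and we obtain

$$G_0\ge\Omega_0(L)+\frac{c_1\kappa^3}{40}\sum_jq_j.\tag{14}$$

The excess energy is thus bounded below by a ferromagnetic Heisenberg chain. By (10) and (14), a ground state at the given doping has $N_*=0$ and is annihilated by every $q_j$. Its spin sequence is totally symmetric, so its total spin is $N/2$. The lowest free-fermion state is nondegenerate, which proves (A) for the model (1).

The Hubbard ladder follows in two steps. First add to (1) a rung exchange of strength $2J_\perp$. It adds $2J_\perp\sum_jn_jq_j$ to $V$, so the proof above holds with $J+J_\perp$ in place of $J$.

Next, let $h_{xy}$ be the Hubbard hopping, of amplitude $\tau$, between neighboring sites $x$ and $y$. Let $\Pi$ exclude double occupancy of these two sites, and let $q_{xy}$ project onto their singlet with one electron on each. Since $\Pi h_{xy}\Pi^\perp h_{xy}\Pi=4\tau^2q_{xy}$, we have

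$$h_{xy}\ge\Pi h_{xy}\Pi-(24\tau^2/U)\,q_{xy}-(U/6+2\tau)\Pi^\perp .$$

Each site has at most three neighbors. The Hubbard Hamiltonian is therefore bounded below by the $t$–$J$ ladder with $J=12/U$ and $J_\perp=12t_\perp^2/U$, in which doubly occupied sites are frozen and each costs $U/2-6t_\perp$. Emptying such a site leaves the $t$–$J$ expectation unchanged, and changes $t_\perp M+2\mathcal N\cos\kappa$ by at most $2t_\perp+4$. Each doubly occupied site thus raises the lower bound $\Omega_0(L)$ by at least $U/2-8t_\perp-4$, which is positive under the hypothesis of (A). Ground states have no double occupancy and must attain the $t$–$J$ bound, so they are fully polarized. This completes (A).

For (B) we use phase-separated trial states, a construction familiar from the Hubbard, $t$–$J$ and double-exchange models [12]. Measure energies from $-t_\perp M$. A polarized sea of particle density $\rho$ has energy $f(\rho)=-(2/\pi)\sin\pi\rho$ per rung. Fill a fraction $x$ of the ladder with clusters that have $\mathcal N=0$ and energy $w$ per rung, and put a polarized sea in the rest. Hopping between these parts has zero expectation, and exchange between them is nonpositive. As $L\to\infty$, the energy per rung is at most

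$$xw+(1-x)f\Big(\frac{\rho}{1-x}\Big)=f(\rho)+x(w+p)+O(x^2),\tag{15}$$

where $p$ is evaluated at $\kappa=\pi\rho$. So $E_F-E_0$ is extensive whenever $w<-p$.

For $\delta\le1/4$, two $d$ rungs with a singlet on each leg give $w=-2J$. For $\delta>1/4$, a $bb$ singlet gives $w=-J/2$. Mixing that singlet with $de+ed$ gives instead

$$w\le\tfrac12\Big(t_\perp-\sqrt{t_\perp^2+2}\Big)\le-\frac1{3t_\perp}.$$

The last two clusters can also be used at $\delta=1/4$. Since $p\le\kappa^3/4$, statement (B) follows.

The coefficient in (C) comes from the Heisenberg chain. Let $\Gamma_R$ be the largest eigenvalue of $\sum_{j=1}^{R-1}q_j$ on $R$ spins. The ground-state energy per site of $\sum_j\vec S_j\cdot\vec S_{j+1}$ is $\frac14-\ln2$ [13], so $\Gamma_R/R\to\ln2$. Put $\epsilon=1-2\delta$. In the limit $L\to\infty$ followed by $\epsilon\to0$, we have $p=\frac{2\pi^2}3\epsilon^3[1+o(1)]$.

Suppose first that $g\ge g_+$. The difference $E_0-E_F$ can only increase when $J$ decreases or $t_\perp$ increases, so we may take $g=g_+$. On $R$ rungs, let $\psi$ have every rung in the state $b$ and its spins in the eigenstate belonging to $\Gamma_R$. With $K=\sum_iK_i$, Eq. (7) gives $\|K\psi\|^2=2\Gamma_R$. The trial cluster $\psi-K\psi/(2t_\perp)$ then has

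$$w=-(J+1/t_\perp)\,\Gamma_R/R+O_R(\epsilon^6).$$

For large $R$ and then small $\epsilon$, this is less than $-p$, and (15) applies.

Suppose next that $g\le g_-$. The identity (12) loses a constant factor, so we replace it by an average over blocks, in the spirit of Anderson's cluster bounds [14]. Put $u=(J+1/t_\perp)/(1-\eta)$. From (9),

$$V\le u\sum_jq_j\Big(1+C\sum_{|k-j|\le2}n_k\Big).\tag{16}$$

Since $g_-<g_c$, we can fix $R\ge9$ large and $\eta$ small so that, for all small $\epsilon$,

$$\frac{R\,\Gamma_R}{R-5}\,u\le(R-2)\,p.\tag{17}$$

Divide the spin sequence into blocks of $R$ consecutive spins, in one of the $R$ possible ways, and ignore incomplete blocks at the ends. Number the spins of a block $1,\dots,R$. Its *inner positions* are the dimer positions $1,\dots,R-1$, and its *inner hops* are $X_1,\dots,X_{R-2}$. Define an operator $\tilde G$ by modifying $G_0$ as follows.

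- On inner hops use $\tilde T_j=1-\frac R{R-2}(q_j+q_{j+1})$. On all other hops use $\tilde T_j=1$.
- In place of $V$, use the terms of (16) with $3\le j\le R-3$ in each block, multiplied by $R/(R-5)$.

Averaging over the $R$ divisions restores every weight, except within a distance $R$ of the ends. Hence $G_0$ is at least the average of $\tilde G$, minus $CR$. We will show that $\tilde G\ge-pL$.

The total spin of each block commutes with $\tilde G$. We may therefore assume that each block either has spin $R/2$ or has smaller spin, and we call the latter blocks *unsaturated*. In a block of spin $R/2$ all the $q_j$ vanish, so the hopping is free.

Consider an unsaturated block on its own, with $D$ dimers at its inner positions. Since $R\ge9$, every eigenvalue of $\tilde T_j$ has modulus less than $1$, except for the eigenvalue $1$ on symmetric triples. Thus

$$Y_j=n_j+n_{j+1}-(X_j+X_j^\dagger)\tilde T_j\ge0 .$$

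We claim that there is a $\gamma>0$, depending only on $R$, such that

$$\sum_{j=1}^{R-2}Y_j\ge\gamma D.\tag{18}$$

The space is finite dimensional, so it suffices to exclude a nonzero vector with $D\ge1$ that is annihilated by every $Y_j$. For such a vector, two configurations related by hop $j$ have spin vectors satisfying $\chi'=\tilde T_j\chi$ and $\chi=\tilde T_j\chi'$. Hence $\chi'=\chi$ and $q_j\chi=q_{j+1}\chi=0$. If $D=1$, the block then has spin $R/2$, a contradiction. If $D\ge2$, the vector vanishes on any configuration with dimers at $j$ and $j+2$, because $Y_j=1$ there. All configurations with the same $D$ are connected by hops, so it vanishes everywhere. This proves (18).

The positions that are not inner to an unsaturated block form intervals on which the hopping is free. Put $\lambda=(1+\gamma/2)^{-1}$. For each hop joining such an interval to an unsaturated block, use

$$-(X+X^\dagger)\ge-\lambda\,n_{\rm interval}-\lambda^{-1}n_{\rm block},$$

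where the two occupation numbers refer to the two ends of the hop. Then drop the dimer exclusion across these junctions. This enlarges the state space and can only lower the energy. The intervals and the unsaturated blocks are now independent.

Since $L=N-\sum_jn_j$, we can distribute the term $pL$ by assigning $p(1-n_j)$ to each of the $N-1$ positions, with one extra $p$ left over. By (18), an unsaturated block contributes to $\tilde G+pL$ at least

$$\Big(\frac\gamma2-\kappa^2-p-Cu\Big)D+(R-1)p-\frac{R\,\Gamma_R}{R-5}\,u\;\ge\;p .$$

The last inequality holds for small $\epsilon$, by (17).

An interval with $r$ positions and $D$ dimers is a free-fermion chain of $\ell=r-D+1$ sites, with end potentials no stronger than $\lambda$. It contributes at least $s_\lambda(\ell)-p$. If $\bar\ell\kappa\le\pi$, then $s_\lambda(\ell)=p\ell$. Otherwise (5) gives $s_\lambda(\ell)\ge\kappa^2/4-O_R(\kappa^3)$. For small $\epsilon$, each interval therefore contributes at least $-p$.

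There is at most one more interval than there are unsaturated blocks. Including the extra $p$, we get $\tilde G+pL\ge0$. By (10), $G\ge-pL-CR$, whereas the Fermi sea has $G=\Omega_0(L)\le-pL+1$. Hence $E_F-E_0\le CR+1$, which completes (C).

The correlation functions in the region (2) now follow exactly. Restore $t_\parallel$, take the ground state with all spins up, and let $L\to\infty$ with $r=i-j$ fixed far from the ends. The bonding band is full, and the antibonding band is filled up to $k_F=\pi(1-2\delta)$. Adding or removing an up electron keeps the state fully polarized, so its evolution is free. With energies measured from the Fermi level,

$$\langle C_{1,i,\uparrow}(t)\,C^\dagger_{2,j,\uparrow}(0)\rangle=-\frac1{4\pi}\int_{k_F<|k|<\pi}dk\;e^{ikr+2it_\parallel(\cos k-\cos k_F)t}.\tag{19}$$

The two Fermi points contribute terms proportional to $e^{\pm ik_Fr}/(r\mp vt)$, where $v=2t_\parallel\sin2\pi\delta$. In a fully polarized state, $\vec S_x\cdot\vec S_y$ acts as $n_xn_y/4$ for distinct sites. Wick's theorem then gives, for $r\ne0$,

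$$\langle\vec S_{1,i}\cdot\vec S_{2,j}\rangle=\frac{(1-\delta)^2}4-\frac{\sin^2(2\pi\delta r)}{16\pi^2r^2}.\tag{20}$$

The interchain coherence is $\langle C^\dagger_{1,i,\uparrow}C_{2,i,\uparrow}\rangle=\delta$, the largest value the constraint allows for the rung average.

In summary, Kohno's limiting ferromagnet extends to a region of finite $t_\perp$, $J$ and $U$ at every density between quarter and half filling. At $J=0$, the interchain hopping needed for saturated bulk magnetization near quarter filling is asymptotically

$$t_\perp=\frac{3\ln2}{2\pi^2}\,\frac{t_\parallel}{(1-2\delta)^3}.$$

Within the region (2), two conclusions of Ref. [3] become exact: (i) the holes occupy a single band and are not confined to the chains; (ii) the interchain exponents do not depend on $t_\perp$. Two others must be changed there: (i) the majority-spin Green function decays as $r^{-1}$ instead of $r^{-25/32}$; (ii) the spin correlation has ferromagnetic long-range order instead of decaying as $r^{-5/8}$.

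The constant in (2) has not been optimized, and the proof does not reach the isotropic ladder. Statement (C) concerns the bulk, and it does not exclude a few reversed spins near the open ends below $g_c$.

**References**

[1] P. W. Anderson, Phys. Rev. Lett. **67**, 3844 (1991).

[2] L. Balents and M. P. A. Fisher, Phys. Rev. B **53**, 12133 (1996).

[3] G.-M. Zhang, S. Feng, and L. Yu, *Strong-Coupling Behavior of Two $t$–$J$ Chains with Interchain Single-Electron Hopping*, arXiv preprint (January 1994).

[4] S. Liang and H. Pang, Europhys. Lett. **32**, 173 (1995).

[5] M. Kohno, Phys. Rev. B **56**, 15015 (1997).

[6] L. Liu, H. Yao, E. Berg, S. R. White, and S. A. Kivelson, Phys. Rev. Lett. **108**, 126406 (2012).

[7] Y. Nagaoka, Phys. Rev. **147**, 392 (1966).

[8] K. Kubo, J. Phys. Soc. Jpn. **51**, 782 (1982).

[9] A. Tanaka and H. Tasaki, Phys. Rev. Lett. **98**, 116402 (2007); arXiv:1601.04265.

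[10] Y. Li, E. H. Lieb, and C. Wu, Phys. Rev. Lett. **112**, 217201 (2014).

[11] M. Ogata and H. Shiba, Phys. Rev. B **41**, 2326 (1990).

[12] P. B. Visscher, Phys. Rev. B **10**, 943 (1974); V. J. Emery, S. A. Kivelson, and H. Q. Lin, Phys. Rev. Lett. **64**, 475 (1990); M. Yu. Kagan, D. I. Khomskii, and M. V. Mostovoy, Eur. Phys. J. B **12**, 217 (1999).

[13] L. Hulthén, Ark. Mat. Astron. Fys. **26A**, No. 11 (1938); C. N. Yang and C. P. Yang, Phys. Rev. **150**, 321 and 327 (1966).

[14] P. W. Anderson, Phys. Rev. **83**, 1260 (1951).
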